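\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\depth{\operatorname{depth}}
\def\height{\operatorname{ht}}
\def\mod{\operatorname{mod}}
\def\cm{\mathrm{CM}}
\def\ocm{\Omega\mathrm{CM}}
\def\sat{\mathcal{S}}
\def\m{\mathfrak{m}}
\def\cc{\mathfrak{c}}

\begin{document}
\title[A short proof of Kobayashi's theorem]{A short proof of Kobayashi's theorem on syzygies of Cohen--Macaulay modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C14, 13D02, 13H10}
\thanks{{\em Key words and phrases.} syzygy, fractional ideal, blow-up, almost Gorenstein ring}
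\begin{abstract}
Kobayashi characterized one-dimensional local rings of minimal multiplicity, and almost Gorenstein rings, by comparing syzygies of Cohen--Macaulay modules with modules over the endomorphism ring of the maximal ideal. We derive both characterizations from one elementary statement about colon ideals. The proof needs no theory of reflexive modules, no passage to the completion, and no extension of the residue field.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $(R,\m)$ is a one-dimensional Cohen--Macaulay local ring that is not regular, $Q$ is its total quotient ring, and $E=\End_R(\m)$. Subcategories are full and closed under isomorphisms, and $\ell$ denotes length over $R$.

\begin{nota}
For a commutative Noetherian ring $A$, we write:
\begin{enumerate}[(1)]
\item $\mod(A)$ for the category of finitely generated $A$-modules;
\item $\cm(A)$ for the subcategory of those $M$ with $\depth M_{\mathfrak p}\geq\height\mathfrak p$ for all primes $\mathfrak p$;
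\item $\ocm(A)$ for the subcategory of those $M$ that fit into an exact sequence $0\to M\to A^{\oplus n}\to N\to0$ with $N\in\cm(A)$;
\item $\cm'(A)$ and $\ocm'(A)$ for the modules in $\cm(A)$ and $\ocm(A)$, respectively, that have no nonzero free summand.
\end{enumerate}
\end{nota}

The Hilbert coefficients of an $\m$-primary ideal $I$ are defined by $\ell(R/I^n)=e_0(I)n-e_1(I)$ for $n\gg0$. The ring $R$ has {\it minimal multiplicity} if $e_0(\m)=\ell(\m/\m^2)$. A {\it canonical ideal} is a proper ideal that is a canonical module of $R$. Following \cite[Definition 3.1]{GMP}, $R$ is {\it almost Gorenstein} if it has a canonical ideal $\omega$ with $e_1(\omega)\leq r(R)$, where $r(R)=\ell(\Ext^1_R(R/\m,R))$.

Motivated by the role of $\ocm(A)$ in the theory of rational surface singularities, Kobayashi proved the following result \cite[Theorem 1.3]{K}. He also assumes throughout that $R$ is generically Gorenstein, which we shall not need.

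\begin{thm}[Kobayashi]\label{main}
The ring $E$ is commutative, semilocal and Cohen--Macaulay, and it has the following properties.
\begin{enumerate}[\rm(1)]
\item There is a chain $\ocm(E)\subseteq\ocm'(R)\subseteq\cm(E)\subseteq\cm'(R)$ of subcategories of $\mod(R)$.
\item If $R/\m$ is infinite, then $\ocm(E)=\ocm'(R)$ holds exactly when $R$ has minimal multiplicity.
\item If $\widehat R$ is generically Gorenstein, then $\ocm'(R)=\cm(E)$ holds exactly when $R$ is almost Gorenstein.
\end{enumerate}
\end{thm}

Endo and Goto \cite[Theorem 3.2]{EG} extended this from $\m$ to reflexive trace ideals. In \cite[Remark 3.7]{EG} they assemble another proof from a theorem of Dey \cite[Theorem 3.4]{D} and the work of Dao, Maitra and Sridhar \cite{DMS} on $I$-Ulrich modules. All these proofs identify $\ocm(R)$ with the category of reflexive modules, and then treat (2) and (3) by different methods. For (2), they use the fact that a reflexive regular ideal of $E$ with endomorphism ring $E$ is principal. For (3), both \cite{K} and \cite{EG} split the canonical module of $E$ off $\m^{\oplus n}$, pass to a completion to show that it is isomorphic to $\m$, and then invoke the characterizations of almost Gorenstein rings in \cite{GMP}.

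We replace these steps by a single statement. For a fractional ideal $J$, let $\sat(J)$ be the subcategory of $\mod(R)$ of those $M$ that fit into an exact sequence
\[
0\to M\to J^{\oplus n}\to N\to 0\qquad\text{with }N\in\cm(R).
\]
Colons are taken in $Q$. The {\it blow-up} of an $\m$-primary ideal $I$ is the ascending union of rings $B(I)=\bigcup_n(I^n:I^n)$.

\begin{thm}\label{key}
Let $J$ be a fractional ideal and $I$ an $\m$-primary ideal. Then $\sat(J:I)=\sat(J)$ if and only if $J$ is a $B(I)$-module.
\end{thm}

The proof consists of substituting an equation $J=J:IX$ into itself. Parts (2) and (3) of Theorem \ref{main} come from the cases $(J,I)=(\m,\m)$ and $(J,I)=(\omega:E,\omega)$. Beyond basic commutative algebra we quote three standard facts, each stated where it is needed: the existence of reductions, the existence of canonical ideals, and canonical duality. Of almost Gorenstein rings we use only the definition. In Section 3 the same argument recovers the generalizations to birational extensions in \cite{DMS,D,EG}.

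Several ingredients are borrowed, although we prove them here. The idea that $\m$ cogenerates $\ocm'(R)$, and that the canonical module of $E$ cogenerates $\cm(E)$, is Kobayashi's \cite[Lemmas 2.6, 2.8 and 2.10]{K}. The action of $E$ on modules in $\ocm'(R)$ goes back to Bass \cite{B}. Colon computations in this setting appear in \cite{D,EG,K}, and modules over blow-ups are the $I$-Ulrich modules of \cite[Theorem 4.6]{DMS}. Our contribution is Theorem \ref{key}, for which we know no earlier source, and the reduction of Theorem \ref{main} to it.

\section{Colon ideals and the ring $E$}

This section contains the whole proof of Theorems \ref{main} and \ref{key}.

A {\it fractional ideal} is a finitely generated $R$-submodule of $Q$ that contains a nonzerodivisor of $R$; by prime avoidance, it is equivalent to ask that its annihilator be zero. For fractional ideals $J,X,Y$, the colon $J:X=\{q\in Q\mid qX\subseteq J\}$ is a fractional ideal, identified with $\Hom_R(X,J)$, and
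\[
(J:X):Y=J:XY=(J:Y):X.
\]
If $X$ is a module over a subring of $Q$, then so is $J:X$.

The objects of $\cm(R)$ are the finitely generated torsion-free modules. We regard such a module $M$ as a submodule of $QM=Q\otimes_RM$, so that $R$-linear maps between them are restrictions of $Q$-linear maps. A submodule $M$ of $N\in\cm(R)$ is {\it saturated} if $N/M$ is torsion-free, that is, if $M=N\cap QM$. Thus $\sat(J)$ consists, up to isomorphism, of the saturated submodules of the modules $J^{\oplus n}$. In particular $\sat(R)=\ocm(R)$.

We begin with well-known properties of $E$.

\begin{lem}\label{E}
\begin{enumerate}[\rm(1)]
\item The ring $E$ is commutative, semilocal and Cohen--Macaulay, and $\cm(E)$ is the full subcategory $\{M\in\cm(R)\mid EM\subseteq M\}$ of $\mod(R)$.
\item One has $R:\m=E$, $\ell(E/R)=r(R)$ and $R:E=\m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $E=\m:\m$ is a subring of $Q$ that is finite over $R$, it is commutative and semilocal of dimension one. For any nonzerodivisor $x\in\m$, the primes of $E$ containing $x$ are exactly the maximal ideals. Hence a finitely generated $E$-module is Cohen--Macaulay if and only if it is torsion-free over $R$; this applies to $E$ itself. On such a module $M$, clearing denominators shows that $E$ acts as it does on $QM$. In particular, $R$-linear maps between such modules are $E$-linear.

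(2) The ideal $\m$ is not principal, so it is not invertible. Thus $\m(R:\m)\subseteq\m$, which gives $R:\m=E$. Applying $\Hom_R(-,R)$ to $0\to\m\to R\to R/\m\to0$, we get $E/R\cong\Ext^1_R(R/\m,R)$, which is nonzero as $\depth R=1$. So $R:E$ is a proper ideal of $R$, and it contains $\m$.
\end{proof}

The next lemma turns inclusions of categories into equations between ideals.

\begin{lem}\label{colon}
Let $J$ and $L$ be fractional ideals.
\begin{enumerate}[\rm(1)]
\item $\sat(L)\subseteq\sat(J)$ if and only if $L=J:X$ for some fractional ideal $X$.
\item $\sat(E)=\ocm(E)$ and $\sat(J:E)=\sat(J)\cap\cm(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Being saturated is transitive and is preserved by finite direct sums. Hence $\sat(L)\subseteq\sat(J)$ if and only if $L\in\sat(J)$. The injective $R$-linear maps $L\to Q^{\oplus n}$ are the maps $z\mapsto zv$, where the entries of $v\in Q^{\oplus n}$ generate a fractional ideal $X$. Since
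\[
J^{\oplus n}\cap Qv=(J:X)v,
\]
the image $Lv$ is a saturated submodule of $J^{\oplus n}$ if and only if $L=J:X$.

(2) A saturated $R$-submodule $M$ of $N\in\cm(E)$ is an $E$-submodule, because $M=N\cap QM$. This gives $\sat(E)=\ocm(E)$ and, together with (1), $\sat(J:E)\subseteq\sat(J)\cap\cm(E)$. Conversely, if $M$ is saturated in $J^{\oplus n}$ and $EM\subseteq M$, then $M$ lies in the submodule $(J:E)^{\oplus n}$ of $J^{\oplus n}$ and is saturated there.
\end{proof}

\begin{lem}\label{max}
One has $\cm(E)\subseteq\cm'(R)$ and
\[
\ocm'(R)=\sat(\m)=\ocm(R)\cap\cm(E).
\]
\end{lem}

\begin{proof}
A module $M$ has no nonzero free summand if and only if $f(M)\subseteq\m$ for all $f\in\Hom_R(M,R)$. If $M\in\cm(E)$, then $Ef(M)=f(EM)\subseteq R$, so $f(M)\subseteq R:E=\m$. Thus $\cm(E)\subseteq\cm'(R)$. Now Lemma \ref{colon} (2) with $J=R$ gives $\sat(\m)=\ocm(R)\cap\cm(E)\subseteq\ocm'(R)$. Conversely, a saturated submodule of $R^{\oplus n}$ with no nonzero free summand lies in $\m^{\oplus n}$ and is saturated there.
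\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)}]
By Lemma \ref{colon} we have $\ocm(E)=\sat(\m:\m)\subseteq\sat(\m)$. The rest is contained in Lemmas \ref{E} (1) and \ref{max}.
\end{proof}

Let $I$ be an $\m$-primary ideal. We use the existence of reductions in the following form (see \cite[Section 8.3]{HS}): there are an integer $s\geq1$ and a nonzerodivisor $a\in I^s$ such that
\[
I^{s(n+1)}=aI^{sn}\qquad\text{for all }n\gg0,
\]
and one can take $s=1$ if $R/\m$ is infinite. The following consequences are classical; compare \cite[Section 1]{L} and \cite[Lemma 2.1]{GMP}.

\begin{lem}\label{blow}
With $I,s,a$ as above, put $B=B(I)$.
\begin{enumerate}[\rm(1)]
\item One has $B=R[a^{-1}I^s]$. Some power of $I$ is a $B$-module, and $B=IX$ for some fractional ideal $X$.
\item One has $\ell(R/aR)=s\,e_0(I)$ and $\ell(B/R)=e_1(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The powers of $a^{-1}I^s$ increase, and they are eventually constant. Their union is the ring $C=R[a^{-1}I^s]$. So for $n\gg0$ we have $I^{sn}=a^nC$, and hence $I^{sn}:I^{sn}=C$. Therefore $B=C$, the power $I^{sn}$ is a $B$-module, and $B=I\cdot a^{-n}I^{sn-1}$.

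(2) For $n\gg0$ we have
\[
\ell(R/I^{sn})=\ell(R/a^nR)-\ell(a^nB/a^nR)=n\,\ell(R/aR)-\ell(B/R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Put $B=B(I)$. By Lemma \ref{colon} (1), we always have $\sat(J:I)\subseteq\sat(J)$, and equality holds if and only if
\[
J=J:IX\qquad\text{for some fractional ideal }X.
\]
Suppose this equation holds. Substituting it into itself gives $J=J:I^tX^t$ for all $t\geq1$. By Lemma \ref{blow} (1) some $I^t$ is a $B$-module; then so are $I^tX^t$ and $J$. Conversely, if $J$ is a $B$-module, then $J=J:B$, and $B$ has the form $IX$ by Lemma \ref{blow} (1).
\end{proof}

The second part of Kobayashi's theorem is the case $J=I=\m$.

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)}]
Choose $a$ as above for $I=\m$ and $s=1$. We know that $\ocm(E)=\sat(\m:\m)$ and $\ocm'(R)=\sat(\m)$. By Theorem \ref{key}, these agree if and only if $\m$ is a module over $R[a^{-1}\m]$, that is, $\m^2=a\m$. As $R/\m\cong aR/a\m$, Lemma \ref{blow} (2) gives $\ell(\m/a\m)=\ell(R/aR)=e_0(\m)$. Since $a\m\subseteq\m^2$, we have $\m^2=a\m$ if and only if $\ell(\m/\m^2)=e_0(\m)$.
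\end{proof}

For the third part, recall that $R$ has a canonical ideal if and only if $\widehat R$ is generically Gorenstein (\cite[Satz 6.21]{HK}; see also \cite[Proposition 2.7]{GMP}). A canonical ideal $\omega$ is faithful, hence $\m$-primary. Canonical duality \cite[Theorem 3.3.10]{BH} says that the natural map $M\to\Hom_R(\Hom_R(M,\omega),\omega)$ is bijective for all $M\in\cm(R)$. In particular, $\omega:(\omega:L)=L$ for every fractional ideal $L$, and $\omega:\omega=R$.

The next lemma is known in substance (compare \cite[Theorems 3.11 and 3.16]{GMP}), and so is the reflexivity of $B(\omega)$ that underlies it (see the proof of \cite[Theorem 3.2]{EG}). The proof below works over any residue field.

\begin{lem}\label{AG}
Let $\omega$ be a canonical ideal. Then $e_1(\omega)\leq r(R)$ if and only if $B(\omega)\subseteq E$.
\end{lem}

\begin{proof}
Put $B=B(\omega)$. Since $e_1(\omega)=\ell(B/R)$ and $r(R)=\ell(E/R)$, it is enough to show that one of $B$ and $E$ contains the other. Write $B=\omega X$ as in Lemma \ref{blow} (1), and put $Y=X(\omega:B)$. Then $\omega Y=B(\omega:B)=\omega:B$, so
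\[
B=\omega:(\omega:B)=\omega:\omega Y=R:Y.
\]
As $1\in B$, we have $Y\subseteq R$. If $Y=R$, then $B=R\subseteq E$. Otherwise $Y\subseteq\m$, and $B\supseteq R:\m=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
Let $\omega$ be any canonical ideal, and put $J=\omega:E$. For $M\in\cm(R)$, applying $\Hom_R(-,\omega)$ to a finite free presentation of $\Hom_R(M,\omega)$ gives an exact sequence $0\to M\to\omega^{\oplus n}\to\omega^{\oplus m}$. Thus $\cm(R)=\sat(\omega)$. Also $J:\omega=(\omega:\omega):E=R:E=\m$. By Lemmas \ref{colon} (2) and \ref{max},
\[
\cm(E)=\sat(J)\qquad\text{and}\qquad\ocm'(R)=\sat(J:\omega).
\]
By Theorem \ref{key}, these agree if and only if $J$ is a $B(\omega)$-module. Since $J=\omega:E$ and $E=\omega:J$, this holds if and only if $E$ is a $B(\omega)$-module, that is, $B(\omega)\subseteq E$. By Lemma \ref{AG}, this is equivalent to $e_1(\omega)\leq r(R)$. As $\omega$ was arbitrary, the assertion follows.
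\end{proof}

Two small examples show that neither of the two equalities implies the other.

\begin{ex}
Let $k$ be a field. For both rings below, $E=k[[t^3,t^4,t^5]]$.
\begin{enumerate}[(1)]
\item Let $R=k[[t^3,t^7,t^8]]$, a ring also considered in \cite{K}, with canonical ideal $\omega=(t^6,t^7)$. Then $B(\m)=E$ and $B(\omega)=k[[t]]$. Hence $\ocm(E)=\ocm'(R)\subsetneq\cm(E)$.
\item Let $R=k[[t^3,t^4]]$, with canonical ideal $\omega=(t^3)$. Then $B(\m)=k[[t]]$ and $B(\omega)=R$. Hence $\ocm(E)\subsetneq\ocm'(R)=\cm(E)$.
\end{enumerate}
\end{ex}

\section{Other birational extensions of $R$}

Theorem \ref{key} applies equally well to rings other than $E$. For generically Gorenstein $R$, part (1) below is due to Endo and Goto \cite[Theorem 3.2]{EG} and to Dey \cite[Proposition 2.5 and Theorem 3.4]{D}. Part (2) is due to Dao, Maitra and Sridhar \cite[Section 5]{DMS}; see also \cite[Theorem 3.2]{EG}.

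\begin{cor}
Let $R\subsetneq A\subseteq Q$ be a ring that is finite over $R$, and put $\cc=R:A$.
\begin{enumerate}[\rm(1)]
\item Suppose that $A=R:\cc$. Then $\ocm(A)\subseteq\ocm(R)\cap\cm(A)$. Equality holds if and only if $\cc$ is stable, that is, $B(\cc)=\cc:\cc$.
\item Suppose that $R$ has a canonical ideal $\omega$. Then $\cm(A)\subseteq\ocm(R)$ if and only if $B(\omega)\subseteq A$.
\end{enumerate}
\end{cor}

\begin{proof}
The proofs of Lemmas \ref{E} (1) and \ref{colon} (2) use only that $E$ is a subring of $Q$ that is finite over $R$, so they apply to $A$. Hence $\ocm(A)=\sat(A)$ and $\ocm(R)\cap\cm(A)=\sat(\cc)$.

(1) The ideal $\cc$ is $\m$-primary, and $A\subseteq\cc:\cc\subseteq R:\cc=A$. So $\sat(A)=\sat(\cc:\cc)\subseteq\sat(\cc)$ by Lemma \ref{colon} (1). By Theorem \ref{key}, equality holds if and only if $B(\cc)\subseteq\cc:\cc$, and the opposite inclusion of rings always holds.

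(2) Put $J=\omega:A$. As in the proof of Theorem \ref{main} (3), we have $\cm(A)=\sat(J)$ and $J:\omega=\cc$. So $\cm(A)\subseteq\ocm(R)$ means that $\sat(J:\omega)=\sat(J)$. By Theorem \ref{key}, this says that $J$, or equivalently $A=\omega:J$, is a $B(\omega)$-module.
\end{proof}

\end{document}
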